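# Rational, Trigonometric and Elliptic Nonabelian Hamiltonian Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we prove a structure theorem for the Hamiltonian operators of nonabelian ordinary differential equations, in any number of components and of any degree. Every such operator with a nondegenerate Abelian limit defines the same bracket as a rational operator of one of three kinds: Poisson, quasi-Poisson, or elliptic. In the third kind, the constant of the quasi-Poisson identity is replaced by the Weierstrass function of a moment map. The three cases are mutually exclusive and all occur. More generally, every semisimple Hamiltonian operator has a canonical spectral curve, of genus at most one, and a Lax matrix whose spectrum gives all the Casimir functions. The bracket is recovered from these data by a residue formula. As an application, we show that two brackets of Odesskii and Sokolov come from no Poisson or quasi-Poisson operator.

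## 1 Introduction

Hamiltonian systems whose dependent variables lie in a free associative algebra go back to [14, 17, 20]. An operator is called Hamiltonian when its bracket satisfies the Jacobi identity on trace functionals, so that it gives an $H_0$-Poisson structure in the sense of [6]. Van den Bergh [23] found two sufficient conditions for this, the double Poisson and the double quasi-Poisson identities. Casati and Wang [5] stressed that the Hamiltonian property is weaker than the Poisson one, and asked for the wider class of operators that have it. More general frameworks have since been developed [9, 22], and Odesskii and Sokolov [19] constructed examples from theta functions. We know of no theorem saying which brackets can occur.

In this paper we prove one. Suppose that the bracket becomes nondegenerate when the variables commute. Then the operator can be chosen, without changing the bracket, so that its Jacobiator on tuples of matrices $X=(X_i)$ is
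$$
-\sum_{\sigma\in S_3}\operatorname{sgn}\sigma\,\operatorname{Tr}\big(\psi\,\hat f_{\sigma(1)}\hat f_{\sigma(2)}\hat f_{\sigma(3)}\big),\qquad \hat f=\sum_i[X_i,\nabla_if],
$$
where $\psi$ is $0$, a nonzero constant, or $\wp(\mu)$ (Theorem 5.4). The first two cases are Van den Bergh's. In the third, $\mu$ is a moment map with values in an elliptic curve. Neither the curve nor the moment map is assumed: both come out of the Jacobi identity.

In Section 2 we introduce the discriminant of an operator and the class of *semisimple* operators, which contains those with a nondegenerate Abelian limit.

In Section 3 we factorise the discriminant over the free algebra. We show that its factors move in curves, and so obtain a spectral curve with a Lax matrix.

In Section 4 we prove that the inverse of the bracket is a sum of residues on this curve, of the kind that Krichever and Phong [15] attach to a given Lax operator. We then find all the Casimir functions and establish the trichotomy.

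In Section 5 we construct the normal forms, and decide exactly when a semisimple operator is equivalent to a Poisson or to a quasi-Poisson one.

Finally, in Section 6 we show that the elliptic case occurs, already for polynomial operators in two components.

## 2 Hamiltonian operators and their discriminant

In this section we fix the class of operators. The main device is to evaluate left and right multiplications at two different tuples of matrices.

### 2.1 Rational operators

Let $u^1,\dots,u^\ell$ be noncommuting variables, with $\ell\ge2$, and let $\mathrm{Rep}_N=\mathrm{Mat}_N(\mathbb C)^\ell$. For $X\in\mathrm{Rep}_N$ and $Y\in\mathrm{Rep}_{N'}$, the operators $\mathrm l_f$, $\mathrm r_f$ and $\mathrm c_f=\mathrm l_f-\mathrm r_f$ act on $\mathrm{Mat}_{N\times N'}$ by $\mathrm l_fa=f(X)a$ and $\mathrm r_fa=af(Y)$. Put $T_{XY}=\mathrm{Mat}_{N\times N'}^{\,\ell}$. This space is dual to $T_{YX}$ through $\operatorname{Tr}(ba)=\sum_i\operatorname{Tr}(b_ia_i)$, and $\dagger$ denotes the adjoint.

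**Definition 2.1.** A *rational operator* is an $\ell\times\ell$ matrix $H=AQ^{-1}A'$, where $A,Q,A'$ are matrices of polynomials in the $\mathrm l_{u^i}$ and $\mathrm r_{u^i}$, such that for some $N_0$:

1. $\det Q$ does not vanish identically on $\mathrm{Rep}_{N_0}\times\mathrm{Rep}_{N_0}$;
2. there is $U\in\mathrm{Rep}_{N_0}$ such that the rational function $H(X,Y)$ is regular at $(U^k,U^k)$ for all $k$, where $U^k=U\oplus\dots\oplus U$.

The ultralocal operators of [5], which have Laurent polynomial coefficients, are rational with $N_0=1$. We also allow inverses such as $(\mathrm l_u+\mathrm r_u)^{-1}$, but not $\mathrm c_u^{-1}$. Rational operators respect conjugation and block triangular decompositions of $X$ and of $Y$.

All matrix sizes are multiples of $N_0$, and we freely replace $N_0$ by a multiple. *General* means outside a countable union of proper subvarieties. Condition 2 then holds for general $U$. We call $X$ *admissible* if $H$ is regular at $(X,X)$, and *simple* if the $X_i$ have no common nontrivial invariant subspace. The non-simple points have codimension at least $(\ell-1)(N-1)$.

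A skewsymmetric operator defines a bivector $P$ on the admissible part of $\mathrm{Rep}_N$, with bracket and vector fields
$$
\{f,g\}=\operatorname{Tr}\big(\nabla f\,H(X,X)\nabla g\big),\qquad V_g=H\nabla g. \tag{2.1}
$$
Let $J(f,g,h)=\{f,\{g,h\}\}+\text{cyclic}$ be its Jacobiator. An *invariant* is a local holomorphic function annihilated by infinitesimal conjugations. This means that $\hat f=\sum_i[X_i,\nabla_if]$ vanishes.

**Definition 2.2.** A skewsymmetric rational operator is *Hamiltonian* if $J$ vanishes on triples of invariants in every size. Two operators are *equivalent* if they define the same bracket on invariants.

At a simple point the differentials of traces of words span the conormal space of the orbit [21]. Hence every ultralocal Hamiltonian operator in the sense of [5] is Hamiltonian in our sense. Now consider the identity
$$
J(f_1,f_2,f_3)=-\sum_{\sigma\in S_3}\operatorname{sgn}\sigma\,\operatorname{Tr}\big(\psi\,\hat f_{\sigma(1)}\hat f_{\sigma(2)}\hat f_{\sigma(3)}\big) \tag{2.2}
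$$
for arbitrary functions $f_i$. We call $H$ *Poisson* if it holds with $\psi=0$, and *quasi-Poisson* if it holds with a constant $\psi\neq0$. Double Poisson and double quasi-Poisson brackets have these respective properties [23].

### 2.2 The discriminant

Let $\mathrm c$ be the column with entries $\mathrm c_{u^i}$, and let $\mathrm c^T=-\mathrm c^\dagger$ be the corresponding row. Put $K_{XY}=\ker\mathrm c^T\subset T_{XY}$. Its elements are the linear forms on $T_{YX}$ that vanish on $\operatorname{Im}\mathrm c$. Define
$$
B(\gamma',\gamma)=\operatorname{Tr}(\gamma'H\gamma),\qquad\gamma\in K_{XY},\ \gamma'\in K_{YX},
$$
and
$$
M=\begin{pmatrix}H&\mathrm c\\ \mathrm c^T&0\end{pmatrix},\qquad D(X,Y)=\det M(X,Y). \tag{2.3}
$$
The operator $M$ is skewsymmetric, and we call $D$ the *discriminant*. For simple non-isomorphic $X,Y$ the map $\mathrm c$ is injective, and $D\ne0$ exactly when $B$ is nondegenerate.

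Let $\Omega$ and $\theta_0$ be the upper left and lower left blocks of $M^{-1}$. Then
$$
\Omega\mathrm c=0,\qquad \mathrm c^T\Omega=0,\qquad H\Omega+\mathrm c\theta_0=1,\qquad\theta_0\mathrm c=1. \tag{2.4}
$$
We write $\Omega(a,b)=\operatorname{Tr}(b\,\Omega a)$ for $a\in T_{XY}$ and $b\in T_{YX}$. This is the form inverse to $B$. Row and column operations show that $D$ depends only on $B$.

**Lemma 2.3.** *Let $X,Y$ be simple and non-isomorphic, with $X\oplus Y$ admissible. Denote by $a\in T_{XY}$ and $b\in T_{YX}$ the off-diagonal blocks of a nearby point.*

*(i) The quadratic parts at $X\oplus Y$ of the invariants vanishing for $a=b=0$ form the span of the products $\gamma(b)\gamma'(a)$, with $\gamma\in K_{XY}$ and $\gamma'\in K_{YX}$. The bracket induces on them*
$$
\{\gamma_1\gamma_1',\gamma_2\gamma_2'\}=B(\gamma_1',\gamma_2)\,\gamma_1\gamma_2'-B(\gamma_2',\gamma_1)\,\gamma_2\gamma_1'. \tag{2.5}
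$$

*(ii) If $H$ is Hamiltonian, the zero set of $D(\cdot,Y)$ near $X$ is preserved by the flows of all invariants.*

*(iii) Two operators are equivalent if and only if they have the same $B$ at general pairs.*

*Proof.* (i) Choose a complement to $\operatorname{Im}\mathrm c$ in each of the four blocks. This gives a slice to the orbit of $X\oplus Y$. Invariants are the functions on the slice fixed by the torus of block scalars, which gives the first claim. At $X\oplus Y$ the operator $H$ preserves the four blocks, and (2.5) follows.

(ii) Extend an invariant $g$ near $X$ to the slice, independently of the other three blocks. Its flow preserves the block diagonal locus, where it moves $X$ by $V_g$ and fixes $Y$. The flow commutes with conjugation and preserves brackets of invariants. It therefore induces isomorphisms of the spaces $K$ that respect (2.5). In the sizes we use, these spaces have dimension at least two. So (2.5) determines $B$, and the rank of $B$ is preserved.

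(iii) By (2.5) the bracket determines $B$. Conversely, let $\gamma,\gamma'$ be conormal to the orbit of a general $X$. Choose a vector $e$ annihilated by both and not tangent to the orbit. For $Y=X+\varepsilon e$, the spaces $K_{XY}$ and $K_{YX}$ tend, as $\varepsilon\to0$, to the space of conormal vectors annihilating $e$. Hence $\operatorname{Tr}(\gamma'H\gamma)$ is a limit of values of $B$. ∎

The discriminant vanishes for $X=Y$, since $\mathrm c(1)=0$ there.

**Definition 2.4.** An operator is *semisimple* if, in some size, $D\not\equiv0$ and the germ of $D$ at a general point of the diagonal $X=Y$ has no multiple factor.

**Example 2.5.** In size one put $a=X_1-Y_1$ and $b=X_2-Y_2$. The linear operator $\operatorname{diag}(\mathrm c_u,\mathrm c_v)$, attached to the algebra $\mathbb C\oplus\mathbb C$, has $D=-ab(a+b)$ and is semisimple. The operator $\left(\begin{smallmatrix}\mathrm c_u&\mathrm c_v\\ \mathrm c_v&0\end{smallmatrix}\right)$, attached to the dual numbers, has $D=ab^2$.

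We say that $H$ has a *nondegenerate Abelian limit* if one can take $N_0=1$ and $H(x,x)$ is invertible for general $x\in\mathbb C^\ell$.

**Proposition 2.6.** *An operator with a nondegenerate Abelian limit is semisimple, and $\dim\ker M(X,X)\le N$ for general $X\in\mathrm{Rep}_N$.*

*Proof.* Translate $x$ to $0$ and bring $H(0,0)$ to the standard symplectic form by a linear change of variables. Near $0$ we have $D=\det H\cdot\det(-\mathrm c^TH^{-1}\mathrm c)$. The lowest term of $\mathrm c^TH^{-1}\mathrm c$ is $\pm\mathrm c_\nu$, with $\nu=\sum_i[u^{2i-1},u^{2i}]$.

The determinant of $\mathrm c_\nu$ is the resultant of the characteristic polynomials of $\nu(X)$ and $\nu(Y)$. For $N\geq3$ this resultant is squarefree on $\mathfrak{sl}_N\times\mathfrak{sl}_N$. The map $\nu\colon\mathrm{Rep}_N\to\mathfrak{sl}_N$ is a submersion at simple points, whose complement has codimension at least two. So the lowest term of $D$ is squarefree. The germ of $D$ is then squarefree at $0$, hence also at nearby points.

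The last claim holds because a general element of $\mathfrak{sl}_N$ has a centraliser of dimension $N$ in $\mathrm{Mat}_N$. ∎

## 3 Linear pencils and the spectral curve

In this section we show that the factors of $D(\cdot,Y)$ are determinants of linear pencils, and that these pencils move in curves as $Y$ varies.

### 3.1 Atoms

A *pencil* of order $m$ is an expression $L(X)=L_0\otimes1+\sum_iL_i\otimes X_i$ with $L_i\in\mathrm{Mat}_m$. We put $L[a]=\sum_{i\ge1}L_i\otimes a_i$, and $LW=\sum_{i\ge0}L_iW$ for a subspace $W\subset\mathbb C^m$. Pencils are *equivalent* if they differ by constant invertible factors on the left and on the right.

An *atom* is a nonconstant pencil with $\dim LW>\dim W$ for all $0\ne W\ne\mathbb C^m$. Equivalently, it admits no block triangular form with square diagonal blocks. By bordering, the determinant of any polynomial matrix is the determinant of a pencil. If nonzero, it is therefore a constant times a product of determinants of atoms.

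We use the following facts from [12]. The *semistable* pencils, those with $\dim LW\ge\dim W$ for all $W$, form an abelian category. Its simple objects are the atoms and the constant pencil $1$. The atoms of order $m$ form a principal $(GL_m\times GL_m)/\mathbb C^*$-bundle over a moduli variety.

Let $\Gamma_L=\{\det L=0\}\subset\mathrm{Rep}_N$. The eventual irreducibility of $\Gamma_L$ for an atom is due to Helton, Klep and Volčič [11]. We need a uniform version for several atoms.

**Lemma 3.1.** *Let $L^1,\dots,L^k$ be inequivalent atoms of total order $m$, and let $N>(m+1)^2$. Then $\Gamma_{L^1}\cap\dots\cap\Gamma_{L^k}$ is irreducible of codimension $k$, and each $\det L^j$ is irreducible. At a general point of $\Gamma_{L^j}$, the right and left kernels of $L^j(X)$ are each spanned by one vector, whose components in $\mathbb C^N$ are linearly independent.*

*Proof.* Homogenise by replacing $L_0\otimes 1$ with $L_0\otimes X_0$, and allow the pencil $X_0$ among the $L^j$. Let $n=(\ell+1)N^2$ and $L=\bigoplus L^j$. Consider the scheme $I$ of pairs $(X,\phi)$ with $L(X)\phi=0$ and all $k$ parts of $\phi$ nonzero. It is cut out by $mN$ equations, so its components have dimension at least $n$.

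Let $W$ be the smallest subspace with $\phi\in W\otimes\mathbb C^N$, and let $w=\dim W$. The linear map $X\mapsto L(X)\phi$ has image $LW\otimes\mathbb C^N$. If $\dim LW=w$, then $W$ defines a subobject of $L$ projecting nontrivially to each summand, and so $W=\mathbb C^m$. The corresponding open part of $I$ is a vector bundle of total dimension $n$. Otherwise $\dim LW>w$, and these strata have dimension at most $n+w(m-w)-N<n$. Thus $I$ is irreducible of dimension $n$ and generically smooth.

The fibres of $I$ over $X$ have dimension at least $k$, and the image is defined by $k$ equations. So the image is irreducible of codimension exactly $k$. For $k=1$ the corank is generically one. Where it is one, $I/\mathbb C^*$ is isomorphic to the scheme $\det L=0$, which is therefore reduced. Transposition gives the claim on left kernels.

Adding the pencil $X_0$ to the list shows that the intersection is not contained in $\det X_0=0$. We may therefore set $X_0=1$. ∎

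For general $X,Y\in\Gamma_L$, let $\phi$ and $\chi$ denote the right and left kernel vectors, and put
$$
\alpha(a)=-\chi_XL[a]\phi_Y,\qquad\beta(b)=-\chi_YL[b]\phi_X. \tag{3.1}
$$
These forms are nonzero by Lemma 3.1. Since $L[\mathrm c\xi]=L(X)\xi-\xi L(Y)$, we have $\alpha\in K_{YX}$ and $\beta\in K_{XY}$.

We call $L$ *Poisson* in a given size if $\det L$ divides $\{\det L,g\}$ for every invariant $g$ near every admissible point.

**Lemma 3.2.** *Let $X,Y$ be general points of $\Gamma_L$ of large sizes $N,N'$. Suppose that $X\oplus Y$ is admissible and that $L$ is Poisson in size $N+N'$. Then $B(\alpha,\cdot)=0$ and $B(\cdot,\beta)=0$. In particular $D(X,Y)=0$, and $\ker M(X,Y)$ contains a vector $(\beta,\xi)$.*

*Proof.* Taking a Schur complement, we see that the quadratic part of $\det L$ at $X\oplus Y$ is proportional to
$$
\lambda_X\lambda_Y-\alpha\beta. \tag{3.2}
$$
Here $\lambda_X=-\chi_XL[\,\cdot\,]\phi_X$ and $\lambda_Y$ are nonzero forms on the diagonal blocks. The bracket of (3.2) with any $\gamma\gamma'$ is a multiple of (3.2). It does not involve the diagonal blocks, so it is zero. The claim follows from (2.5). ∎

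### 3.2 The spectral curve

From now on $H$ is a semisimple Hamiltonian operator.

**Proposition 3.3.** *After enlarging $N_0$, there are a smooth projective curve $C=\bigsqcup C_j$, vector bundles $\mathcal W,\mathcal W'$ on $C$ of equal rank, and maps $L_0,\dots,L_\ell\colon\mathcal W\to\mathcal W'$ with the following properties.*

*(i) Outside a finite set, the fibres $L_p$ are inequivalent atoms. In every size, the general $L_p$ is Poisson.*

*(ii) For general $X\in\mathrm{Rep}_N$, the divisor $\operatorname{spec}X$ of $\det L(X)$ is reduced. It has $d_jN$ points on $C_j$, where $d_j$ is a positive integer. Any three of its points are functionally independent. For given $j,k$, monodromy acts transitively on the ordered pairs of distinct points lying in $C_j\times C_k$.*

*(iii) For general $U\in\mathrm{Rep}_{N_0}$, the divisor of $D$ near $(U^k,U^{k'})$ is the reduced hypersurface*
$$
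Z=\{(X,Y):\operatorname{spec}X\cap\operatorname{spec}Y\neq\emptyset\}.
$$

We call $C$ the *spectral curve*, $L$ the *Lax matrix* and $d_j$ the *degree* of $C_j$. We write $d=\sum d_j$ and $\Gamma_p=\Gamma_{L_p}$.

*Proof.* Let $N_0$ be a size as in Definition 2.4, and let $U\in\mathrm{Rep}_{N_0}$ be general.

*Step 1: factorisation.* For fixed $Y$, the function $D(\cdot,Y)$ is a ratio of determinants of polynomial matrices. Factor them into atoms over the algebraic closure of the function field of $\mathrm{Rep}_{N_0}$. We obtain inequivalent atoms $L^a_Y$, algebraic in $Y$ and holomorphic near $U$. Keep those for which $\det L^a_Y(Y)\equiv0$. The others do not vanish at $(U^k,U)$, so near this point
$$
D(X,Y)=\text{unit}\cdot\prod_a\det L^a_Y(X)^{e_a},\qquad e_a\in\mathbb Z\setminus\{0\}. \tag{3.3}
$$
Regularity for large $k$ and Lemma 3.1 give $e_a>0$. Semisimplicity for $k=1$ then gives $e_a=1$. The product is not empty, since $D(U,U)=0$.

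In large sizes a general point of $\Gamma_{L^a_Y}$ is simple. By Lemma 2.3(ii) and irreducibility, $L_Y^a$ is Poisson for $Y$ near $U$. Its hypersurface passes through $Y^k$, so Lemma 3.2 applies to it.

*Step 2: the atoms move in curves.* Let $S$ be the Zariski closure, in the moduli variety, of the classes of the $L_Y^a$ for a fixed $a$. It is not a point, because $\det L^a_Y$ vanishes at $Y$ but not on all of $\mathrm{Rep}_{N_0}$.

Suppose that $\dim S\geq2$, and replace $S$ by a surface through a general point. Fix a large $N$. The triples $(L,X,Y)$ with $L\in S$ and $X,Y\in\Gamma_L$ form a variety of dimension $2\dim\mathrm{Rep}_N$. By Lemma 3.2 it projects into the hypersurface $D=0$, so the fibres have positive dimension. Fix general $L$ and $X\in\Gamma_L$. The $L'\in S$ with $X\in\Gamma_{L'}$ form a curve. A general $Y\in\Gamma_L$ must then lie on $\Gamma_{L'}$ for all $L'$ in a component of this curve. This contradicts Lemma 3.1, so $\dim S=1$.

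*Step 3: the Lax matrix.* Let the $C_j$ be the smooth projective models of the distinct curves $S$. By Tsen's theorem, the general point of $C_j$ is represented by a pencil over $\mathbb C(C_j)$. We extend it over the missing points by Langton's method [16].

Near such a point, with local coordinate $z$, clear the denominators. If the fibre at $z=0$ is not semistable, then in suitable bases $w$ columns are divisible by $z$ outside $w-1$ rows. Multiply these rows by $z$ and divide these columns by $z$. The pencil stays regular, and the order in $z$ of $\det L(X)$ drops by $N$. So the process stops, and we obtain $\mathcal W,\mathcal W'$ with all fibres semistable. This proves (i).

By Lemma 3.1, no $\det L_p$ vanishes identically in a large size. The divisor $\det L=0$ in $C\times\mathrm{Rep}_N$ is therefore reduced, and so is its general fibre $\operatorname{spec}X$. Its degree on $C_j$ is $d_jN$, with $d_j=\deg\mathcal W'-\deg\mathcal W$, and $d_j>0$ because $\Gamma_p$ moves. Lemma 3.1 for three atoms gives the independence in (ii). For two atoms it gives the transitivity.

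*Step 4: there are no other factors.* Take $k,k'$ large. In local trivialisations put
$$
R(X,Y)=\prod_{q\in\operatorname{spec}Y}\det L_q(X).
$$
Since $\operatorname{spec}U$ is finite, $R$ is holomorphic near $(U^k,U^{k'})$. Its zero set $Z$ has the irreducible components $Z^j=\bigcup_{p\in C_j}\Gamma_p\times\Gamma_p$. At a general point of $Z^j$ exactly one factor vanishes, and it does so to first order. Thus $R$ is reduced, and it divides $D$ by Lemma 3.2.

On the other hand $D(X,U^{k'})=\pm D(X,U)^{k'}$, and by (3.3) this divides $R(X,U^{k'})$. Hence $D/R$ is a unit. Replacing $N_0$ by a large multiple, we obtain all the claims in every size. ∎

## 4 A residue formula and the three types of Hamiltonian structures

In this section we recover the bracket from the Lax matrix, and then determine which spectral curves can occur.

### 4.1 The residue formula

**Theorem 4.1.** *There is a unique rational 1-form $\omega$ on $C$, nonzero on every component, such that in all sizes*
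$$
\Omega(a,b)=\sum_{p\in\operatorname{spec}X}\operatorname{Res}_p\ \omega\,\operatorname{Tr}\big(L(X)^{-1}L[a]\,L(Y)^{-1}L[b]\big). \tag{4.1}
$$
*If $t_p$ denotes the value at $p\in\operatorname{spec}X$ of a local primitive $t$ of $\omega$, then*
$$
\sum_{p\in\operatorname{spec}X}dt_p=0. \tag{4.2}
$$
*In particular, $(C,\omega,L)$ determines $H$ up to equivalence.*

*Proof.* We work near the points $(U^k,U^{k'})$.

*Step 1: the polar part.* Let $z$ be a rational function on $C$, nonconstant on each component. At a general point of $Z$, let $q$ be the common spectral point. Denote by $z_X,z_Y$ the values of $z$ at its continuations in $\operatorname{spec}X$ and $\operatorname{spec}Y$, and normalise the kernel vectors by $\chi\,\partial_zL\,\phi=1$. Since $D$ has a simple zero, $M$ has corank one, and Lemma 3.2 gives
$$
\Omega=\kappa\,\frac{\alpha\,\beta}{z_X-z_Y}+\text{holomorphic}. \tag{4.3}
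$$
Here $\kappa$ is a rational function, nonzero on each component of $Z$. It is invariant under conjugation. Moreover $\kappa(X_1\oplus X_2,Y)=\kappa(X_1,Y)$ when $\operatorname{spec}X_2$ misses $\operatorname{spec}Y$.

We claim that $\kappa$ depends only on $q$. Take general $X_1,X_2,Y\in\Gamma_q$ and a small general $e$, and put
$$
\tilde X=\begin{pmatrix}X_1&e\\0&X_2\end{pmatrix}.
$$
Since $\chi_{X_1}L_q[e]\phi_{X_2}\ne0$, the matrix $L_q(\tilde X)$ has corank one, with kernel vectors $(\phi_{X_1},0)$ and $(0,\chi_{X_2})$. The differential of $\det L_q$ is nonzero on the lower left block, so $(\tilde X,Y)$ is a smooth point of $Z$.

Near this point, $\kappa$ is the ratio between the residues along $Z$ of $\Omega$ and of
$$
-\chi_YL_q[b]\,L_q(X)^{-1}L_q[a]\,\phi_Y,\qquad q=q(Y).
$$
Both forms have at most simple poles, and the residue of the second does not vanish at $(\tilde X,Y)$. Hence $\kappa$ is continuous there.

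Now move $X_2$ off $\Gamma_q$. Conjugation scales $e$ to zero, so $\kappa$ takes the value $\kappa(X_1,Y)$. If we move $X_1$ instead, it takes the value $\kappa(X_2,Y)$. By continuity the two values agree. Skewsymmetry gives $\kappa(X,Y)=\kappa(Y,X)$, so $\kappa$ is a rational function of $q$. By the rule for direct sums, it does not depend on the sizes. We set $\omega=\kappa\,dz$, which is the only possible choice.

*Step 2: the relation (4.2).* Let $\Pi$ be the right-hand side of (4.1). Choose $U$ so that $\operatorname{spec}U$ avoids the poles of $\omega$. Written as a contour integral, $\Pi$ is holomorphic off $Z$, and it has the polar part (4.3). So $\Xi=\Omega-\Pi$ is holomorphic.

From $L[\mathrm c\xi]=L(X)\xi-\xi L(Y)$ and $\Omega\mathrm c=0$ we get
$$
\Xi(\mathrm c\xi,b)=\sum_{p\in\operatorname{spec}X}\operatorname{Res}_p\,\omega\operatorname{Tr}\big(L(X)^{-1}L[\xi b]\big)=-\sum_p dt_p(\xi b).
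$$
For $Y=X$ and $\xi=1$ the left-hand side is zero. This proves (4.2), and it follows that $\Xi(\mathrm c\xi,\cdot)=0$ in all sizes.

*Step 3: $\Xi$ vanishes.* Let $\tilde X=\left(\begin{smallmatrix}X&a\\0&Y'\end{smallmatrix}\right)$ with $a$ small, and let $\iota$ be the inclusion of the first block. For general $X,Y,Y'$, both $\Omega$ and $\Pi$ are compatible with $\iota$. Therefore
$$
\Xi_{\tilde XY}(\iota a,\tilde b)=\Xi_{XY}(a,\tilde b\iota).
$$
Since $\Xi$ is holomorphic, this remains true for $Y'=Y$. In that case $\iota a=\mathrm c\binom01$, so the left-hand side vanishes. Hence $\Xi=0$.

The last claim follows from Lemma 2.3(iii). ∎

### 4.2 Casimir functions

From now on we normalise $\chi\,\partial_tL\,\phi=1$. Then $\alpha=\beta=dt_p$ for $X=Y$.

**Lemma 4.2.** *Take a diagonal point given by a general tuple, or by the direct sum of two general tuples. Near it, $Z$ is the union of the smooth branches $Z_p=\{t_p(X)=t_p(Y)\}$, and*
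$$
M^{-1}=\sum_p\frac{(\beta_p,\xi_p)\otimes(\alpha_p,\xi'_p)}{t_p(X)-t_p(Y)}+\text{holomorphic}, \tag{4.4}
$$
*where the numerators are holomorphic and $\xi_p'(X,Y)=\xi_p(Y,X)$ on $Z_p$. On the diagonal,*
$$
V_{t_p}=-\mathrm c\,\xi_p,\qquad\sum_p\xi_p=1. \tag{4.5}
$$

*Proof.* Away from the other branches, the residue along $Z_p$ has the stated form by Lemma 3.2 and (4.3). Any three of the $dt_p$ are independent. So a general point of $Z_p\cap Z_q$ lies on no third branch, and $\beta_p,\beta_q$ are independent there. At such a point $M$ has corank at least two, and its adjugate vanishes. Hence the residue along $Z_p$ has no pole on $Z_p\cap Z_q$. By Hartogs' theorem it is holomorphic on $Z_p$. Since $\alpha_p\neq0$, so is $\xi_p$, which gives (4.4).

The first formula in (4.5) says that $(\beta_p,\xi_p)\in\ker M$. For the second, $\theta_0\mathrm c=1$ gives $\theta_0(X-Y)=1$. Insert (4.4) and let $Y\to X$ along a general line. ∎

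**Theorem 4.3.** *At a general point of $\mathrm{Rep}_N/GL_N$ the bracket has corank $dN-1$. The spectral points are Casimir functions, and their differentials span the kernel. The only linear relation among them is (4.2).*

*Proof.* Restrict $M(X,\cdot)$ to a general line through $X$. Its determinant vanishes to order $dN$ and its inverse has a simple pole. By the Smith normal form, $\ker M(X,X)$ has dimension $dN$ and equals the image of the residue. So the vectors $(dt_p,\xi_p)$ form a basis of it. The kernel of the bracket is the quotient of this space by the line spanned by $(0,1)$. ∎

### 4.3 The trichotomy

We use Weierstrass' theorem on addition laws [13]. It states that if $\varphi$ is a nonconstant holomorphic germ and $\varphi(a),\varphi(b),\varphi(a+b)$ are algebraically dependent, then $\varphi(a)$ is an algebraic function of $a$, of some $e^{\lambda a}$, or of some $\wp(a)$.

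**Theorem 4.4.** *Every semisimple Hamiltonian operator is of exactly one of the following types.*

1. *Rational: all the $C_j$ are rational, and $\omega=df$ for a rational function $f$ on $C$.*
2. *Trigonometric: all the $C_j$ are rational, and $\omega=\varkappa\,df/f$ for a rational function $f$ and one constant $\varkappa\ne0$.*
3. *Elliptic: $C$ is connected of genus one, and $\omega$ is holomorphic.*

*Equivalent operators have the same type.*

*Proof.* Let $\eta$ be a holomorphic form on $C$. A rational map from $\mathrm{Rep}_N$ to a Jacobian is constant, so $\sum_p(\eta/\omega)(p)\,dt_p=0$. By Theorem 4.3, $\eta/\omega$ takes the same value at all points of $\operatorname{spec}X$. Any two of these points are independent, so $\eta/\omega$ is a single constant on all of $C$. If some $\eta\ne0$ exists, we are therefore in the third case.

Otherwise all the components are rational. By Theorem 4.3, the spectra fill an algebraic hypersurface, given locally by $\sum t_p=0$. Fix all the spectral points but three, and write their coordinates as $z_i=\varphi_i(t_i)$. Then
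$$
\varphi_3(-a-b)=G\big(\varphi_1(a),\varphi_2(b)\big),
$$
where $G$ is an algebraic germ with both partial derivatives nonzero. Setting $a=0$ and then $b=0$, we see that $\varphi_2(a)$ and $\varphi_3(-a)$ are invertible algebraic functions of $\varphi_1(a)$. So $\varphi_1$ has an algebraic addition law. The second point can be taken on any component. Hence the same alternative of Weierstrass' theorem holds on all of them, with the same $\lambda$.

The third alternative would make $\omega$ holomorphic on a finite cover of $\mathbb P^1$, which is impossible. So on a finite cover of each $C_j$ we have $\omega=dF$, or on each we have $\lambda\omega=dF/F$. Taking the trace of $F$, or a suitable power of its norm, gives the first or the second case.

The poles and residues of $\omega$ distinguish the three cases, even after a finite cover. Finally, $C$ and $\omega$ depend only on $D$ and $\Omega$, hence only on the equivalence class. ∎

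By (4.2), the sum of the $f(p)$, the product of the $f(p)$, or the sum of the points $p$ in the group law is constant, according to the type.

## 5 Poisson, quasi-Poisson and elliptic operators

In this section we compare the three types with the identities of Van den Bergh.

### 5.1 Moment maps and normal forms

Let $\mathbb F$ be the skew field of noncommutative rational functions of $u^1,\dots,u^\ell$.

**Lemma 5.1.** *If $d_j=1$, there is an embedding $\mathbb C(C_j)\to\mathbb F$, written $f\mapsto f(\mu)$, such that for general $X$ the matrix $f(\mu)(X)$ has the eigenvalues $f(p)$, with $p\in\operatorname{spec}X\cap C_j$.*

*Proof.* Let $\mathcal O$ be the integral closure of $\mathbb C[z]$ in $\mathbb C(C_j)$. The sections of $\mathcal W$ and $\mathcal W'$ over $\mathcal O$ are free $\mathbb C[z]$-modules, so $L$ becomes a square matrix over $\mathbb F[z]$. The Euclidean algorithm diagonalises it. Its cokernel is a finite-dimensional vector space over $\mathbb F$ with an action of $\mathcal O$.

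Evaluate at a general $X$ of sufficiently divisible size. The cokernel becomes $\bigoplus_p\operatorname{coker}L_p(X)$, of dimension $d_jN$. So its dimension over $\mathbb F$ is $d_j=1$, and the action of $\mathcal O$ gives the embedding. ∎

We call $\mu$ the *moment map*. On $C_j$ we define functions $\rho$ and $\psi$ according to the type. In the last row $\zeta$ and $\wp$ are the Weierstrass functions of the coordinate $t$.

| Type | $\rho(p,q)$ | $\psi$ |
|---|---|---|
| rational | $\dfrac1{f(p)-f(q)}$ | $0$ |
| trigonometric | $\dfrac1{2\varkappa}\,\dfrac{f(p)+f(q)}{f(p)-f(q)}$ | $\dfrac1{12\varkappa^2}$ |
| elliptic | $\zeta(p-q)-\zeta(p)+\zeta(q)$ | $\wp$ |

In each case $\rho$ is rational and skewsymmetric, with polar part $1/(t(p)-t(q))$ on the diagonal. Writing $\rho_{ab}=\rho(p_a,p_b)$, we have
$$
\rho_{12}\rho_{23}+\rho_{23}\rho_{31}+\rho_{31}\rho_{12}=-\psi(p_1)-\psi(p_2)-\psi(p_3). \tag{5.1}
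$$
In the elliptic case, apply the identity $(\zeta(a)+\zeta(b)+\zeta(c))^2=\wp(a)+\wp(b)+\wp(c)$, valid for $a+b+c=0$, to the three $\rho_{ab}$ and to their sum.

We also regard $\rho$ as an operator. In eigenbases of $\mu(X)$ and $\mu(Y)$, it multiplies the $(p,q)$ entry of a matrix by $\rho(p,q)$. Let $s=z(\mu)$ and let $s_*$ be its Fréchet derivative, so that $s_*\mathrm c=\mathrm c_s$. Put
$$
\theta=\mathrm c_s^{-1}s_*,\qquad\pi=1-\mathrm c\theta,\qquad H_\rho=\pi H\pi^\dagger-\mathrm c\,\rho\,\mathrm c^T. \tag{5.2}
$$

**Theorem 5.2.** *If $d_j=1$, then $H_\rho$ is a rational operator equivalent to $H$. It satisfies (2.2) with $\psi=\psi(\mu)$, and*
$$
H_\rho\, s_*^\dagger=-\mathrm c\,\rho\,\mathrm c_s. \tag{5.3}
$$

In the first two types, (5.3) is, up to normalisation, the additive or the multiplicative moment map condition of [23] for the element $f(\mu)$.

*Proof.* *Step 1: regularity.* The operator $H_\rho$ is skewsymmetric and has the same $B$ as $H$. From $\theta\mathrm c=1$ and (2.4) we get $H_\rho\theta^\dagger=\mathrm c\rho$, which is (5.3), and $H_\rho\Omega=\pi$. Therefore
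$$
H_\rho^{-1}=\Omega+\theta^\dagger\rho^{-1}\theta,\qquad\det H_\rho=D\cdot\det\rho. \tag{5.4}
$$
Near $(U^k,U^k)$, formula (5.2) can have poles only on $Z^j$. Consider a general point of $Z^j$, with common spectral point $p$. Near $X\oplus Y$ the functions $\det L_p$ and $\det(s-z(p))$ differ by a unit. Comparing their quadratic parts by means of (3.2), we find
$$
(s_*a)_{pp}\,(s_*b)_{pp}=(dz/dt)^2\,\alpha(a)\beta(b).
$$
So $\theta^\dagger\rho^{-1}\theta$ has polar part $-\alpha\beta/(t_p(X)-t_p(Y))$, which cancels that of $\Omega$. The simple pole of $\det\rho$ cancels the simple zero of $D$. By (5.4), $H_\rho^{-1}$ is regular and invertible at this point. Hence $H_\rho$ has no poles near $(U^k,U^k)$. It is equivalent to $H$ by Lemma 2.3(iii).

*Step 2: the Jacobiator on three blocks.* By (5.3), every invariant commutes with the entries of $s$. The brackets among these entries are given by $-\mathrm c_s\rho\,\mathrm c_s$, which is locally a function of $s$. Consider triples made of invariants and entries of $s$. It follows that $J$ vanishes on such a triple as soon as it contains an invariant.

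Take a general point $X\oplus Y\oplus W$ and covectors $\gamma_1,\gamma_2,\gamma_3$ in the blocks $12$, $23$, $31$. Each block is the direct sum of $K$ and $\operatorname{Im}s_*^\dagger$. If $\gamma_i\in K$, choose an invariant with quadratic part $\gamma_i\gamma_i'$, and displace the point by $\varepsilon$ in a direction on which $\gamma_i'=1$. The differential of the invariant is then $\varepsilon\gamma_i+O(\varepsilon^2)$, and this can be done for all $i$ at once. Hence $J(\gamma_1,\gamma_2,\gamma_3)=0$ whenever some $\gamma_i$ lies in $K$. The right-hand side of (2.2) vanishes as well.

It remains to treat the functions $\operatorname{Tr}(E_{12}s)$, $\operatorname{Tr}(E_{23}s)$, $\operatorname{Tr}(E_{31}s)$, where the indices label one eigenline in each block. Put $z_{ab}=z(p_a)-z(p_b)$ and $k_{ab}=-z_{ab}^2\rho_{ab}$. Then
$$
J=-\sum_{\rm cyclic}k_{12}\,\frac{k_{31}-k_{32}}{z_{12}}=z_{12}z_{23}z_{31}\sum_{\rm cyclic}\rho_{12}\rho_{23}.
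$$
For $f=\operatorname{Tr}(E_{ab}s)$ we have $\hat f=z_{ab}E_{ab}$. By (5.1), this value of $J$ agrees with (2.2).

*Step 3: back to one block.* Let $Y,W\to X$. Then (2.2) holds at $X^3$ on the covectors $\gamma_1\otimes E_{12}$, $\gamma_2\otimes E_{23}$, $\gamma_3\otimes E_{31}$, and also on those with transposed matrix units.

On the first triple, $J$ retains exactly the terms in which $H_\rho$ is differentiated in its second argument. On the other triple, it retains those in which $H_\rho$ is differentiated in its first argument. The right-hand side of (2.2) retains the even and the odd permutations respectively. Adding the two identities gives (2.2) at $X$. ∎

### 5.2 Which operators are Poisson or quasi-Poisson

Casati and Wang [5] consider two conditions between the Hamiltonian and the Poisson property. The first is $[[[P,P],f],g]=0$, which says that the Lie algebra of functionals acts by derivations. The second is $[[P,P],f]=0$. They appear as (a) and (b) below.

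**Theorem 5.3.** *For a semisimple Hamiltonian operator $H$, the following are equivalent:*

*(a) $H$ is equivalent to an operator with $J(f,g,\cdot)=0$ for all invariants $f,g$;*

*(b) $H$ is equivalent to an operator with $J(f,\cdot,\cdot)=0$ for all invariants $f$;*

*(c) the spectral curve has a component of degree one.*

*Moreover, $H$ is equivalent to a Poisson operator if and only if (c) holds and the type is rational. It is equivalent to a quasi-Poisson operator if and only if (c) holds and the type is trigonometric.*

*Proof.* Theorem 5.2 gives (c)⇒(b) and the two "if" statements, and (b)⇒(a) is clear. Suppose that $H$ itself has the property in (a).

*Step 1: the $\xi_p$ are orthogonal idempotents.* Let $(X,Y)$ be a general point of $Z_p$ near the diagonal. Extend $t_q(X)$ to an invariant near $X\oplus Y$, as in Lemma 2.3(ii). By (4.5), its flow $\Phi$ conjugates $X$ by $e^{\tau\xi_q}$ and fixes $Y$.

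By (a), $\Phi$ carries $V_f$ to $V_{f\circ\Phi^{-1}}$ for every invariant $f$. Take $f$ with quadratic part $\beta_p\gamma'$ and compare linear parts. We find $d\Phi(H\beta_p)=H\tilde\beta$ for some nonzero $\tilde\beta\in K$. Since $\Phi$ commutes with conjugation, $d\Phi(\mathrm c\xi_p)=\mathrm c\xi_p$. So $(\tilde\beta,\xi_p)$ spans the kernel of $M$ at the new point. By equivariance, $e^{\tau\xi_q}(\beta_p,\xi_p)$ spans it too.

Differentiating in $\tau$ and letting $Y\to X$, we get $\xi_q\xi_p\in\mathbb C\xi_p$. Moving $Y$ instead gives $\xi_p\xi_q\in\mathbb C\xi_p$. Hence $\xi_p\xi_q\in\mathbb C\xi_p\cap\mathbb C\xi_q$.

At $X_1\oplus X_2$ we have $\xi_p=\xi_p(X_1)\oplus0$ for $p\in\operatorname{spec}X_1$. So the set of components on which $\xi_p\not\equiv0$ can only grow when the size doubles. Choose $N$ for which it does not grow, and work in size $2N$. Two nonzero matrices $\xi_p,\xi_q$ with $p\neq q$ are then not proportional. This is clear at $X_1\oplus X_2$ when $p$ and $q$ come from different summands, and it follows in general from Proposition 3.3(ii).

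Thus $\xi_p\xi_q=0$ for $p\ne q$, and $\sum\xi_p=1$ shows that the $\xi_p$ are idempotents. By monodromy their rank $k_j$ depends only on the component. Then $\sum k_jd_j=1$, so exactly one $k_j$ is nonzero, and $k_j=d_j=1$. This proves (c).

*Step 2: the type.* Suppose now that $H$ satisfies (2.2) with a constant $\psi$. Let $\xi_1,\dots,\xi_{2N}$ be the nonzero idempotents, and let $\Sigma=\{\xi_a=E_{aa}\}$. Locally $\mathrm{Rep}_{2N}=GL_{2N}\times_{\mathsf T}\Sigma$, where $\mathsf T$ is the diagonal torus.

The flow of $t_a$ preserves $P$. Composed with conjugation by $e^{-\tau E_{aa}}$, it fixes $\Sigma$ pointwise and scales the normal directions by the roots. Hence
$$
P=P_\Sigma+\sum_{a<b}r_{ab}\,e_{ab}\wedge e_{ba}.
$$
Here $P_\Sigma$ is tangent to $\Sigma$, the $e_{ab}$ are the left-invariant vector fields of the group, and the $r_{ab}=-r_{ba}$ are algebraic invariants.

Put $r=r_{12}$. The terms of $[P,P]$ containing $e_{12}\wedge e_{21}$ come from $[P_\Sigma,r]$ and from the Schouten square of $r\,e_{12}\wedge e_{21}$. Comparing them with (2.2), we obtain
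$$
V_r=\pm(r^2-\lambda)(e_{11}-e_{22}),
$$
where $\lambda$ is $\psi$ times a nonzero number. This field is tangent to the orbits, so $r$ is a Casimir function, and $dr=\sum c_p\,dt_p$ by Theorem 4.3. By (4.5), $c_1-c_2=\pm2(r^2-\lambda)$. Along a general curve of spectra on which only $p_1$ and $p_2$ move, we therefore have
$$
dr=\pm2(r^2-\lambda)\,dt_1 .
$$
Suppose that $r^2\not\equiv\lambda$. Then on a finite cover of $C_j$ the form $\omega$ is exact if $\psi=0$, and a multiple of a logarithmic differential if $\psi\ne0$. This gives the required type.

It remains to exclude $r^2\equiv\lambda$. In that case $r$ is constant. Monodromy exchanges $r_{12}$ and $r_{21}$, so all the $r_{ab}$ vanish and $P(d\xi_a)=0$. Near a general $X\oplus Y$ consider $\sum_{p\in\operatorname{spec}X}\xi_p$, whose value at $X\oplus Y$ is $1\oplus0$. Its off-diagonal derivative $\vartheta$ satisfies $\vartheta\mathrm c=1$ and $H\vartheta^\dagger=0$. So the lower right block of $M^{-1}$ vanishes identically. By (4.4) and (4.5), one of its residues $\xi_p\otimes\xi_p'$ is nonzero, which is a contradiction. ∎

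We can now state the result announced in the Introduction.

**Theorem 5.4.** *Let $H$ be a Hamiltonian operator with a nondegenerate Abelian limit. Then its spectral curve is connected of degree one, and the eigenvalues of the moment map give all the Casimir functions at a general point. Exactly one of the following holds.*

1. *$H$ is equivalent to a Poisson operator.*
2. *$H$ is equivalent to a quasi-Poisson operator.*
3. *The spectral curve is elliptic, and $H$ is equivalent to an operator satisfying (2.2) with $\psi=\wp(\mu)$.*

*Proof.* By Proposition 2.6, $H$ is semisimple and $dN=\dim\ker M(X,X)\le N$. So $d=1$, and Theorems 4.3, 4.4, 5.2 and 5.3 apply. ∎

**Example 5.5.** A constant symplectic operator falls in the first case. The Mikhailov–Sokolov operator of the Kontsevich system is quasi-Poisson [5], and its Abelian limit is $\{u,v\}=2uv$. It falls in the second case, so no rational Poisson operator defines its bracket.

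## 6 Elliptic Hamiltonian operators in two components

In this section we show that the third type occurs. We use the nonabelian brackets $q_{3,1}$ and $q_{3,2}$ of Odesskii and Sokolov [19], specialised to the Fermat cubic $E=\{p_0^3+p_1^3+p_2^3=0\}$. In an affine chart, with $h=\mathrm l_u\mathrm r_v-\mathrm l_v\mathrm r_u$, they are given by
$$
H_1=\begin{pmatrix}\mathrm l_{vu}\mathrm r_v-\mathrm l_v\mathrm r_{vu}&1+\mathrm l_{v^2}\mathrm r_v+\mathrm l_u\mathrm r_{u^2}\\-1-\mathrm l_{u^2}\mathrm r_u-\mathrm l_v\mathrm r_{v^2}&\mathrm l_u\mathrm r_{uv}-\mathrm l_{uv}\mathrm r_u\end{pmatrix},
\qquad
H_2=\begin{pmatrix}\mathrm c_v+\mathrm r_uh\,\mathrm l_u&\mathrm r_uh\,\mathrm l_v\\ \mathrm r_vh\,\mathrm l_u&-\mathrm c_u+\mathrm r_vh\,\mathrm l_v\end{pmatrix}.
$$

**Theorem 6.1.** *The operators $H_1$ and $H_2$ are semisimple Hamiltonian operators of elliptic type, of degree $1$ and $3$ respectively. Neither is equivalent to a Poisson or to a quasi-Poisson operator. Conditions (a) and (b) of Theorem 5.3 hold for $H_1$ and fail for $H_2$.*

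*Proof.* The Hamiltonian property is due to [19], and we check it in Appendix A. The Abelian limit of $H_1$ is $\{u,v\}=1+u^3+v^3$, so $H_1$ is semisimple with $d=1$. For $H_2$ in size one, with the notation of Example 2.5,
$$
D=a^3-b^3-(aY_2-bY_1)^3 .
$$
For general $Y$ this cubic form has distinct factors, so $H_2$ is semisimple.

For $p\in E$ consider the pencils
$$
L^{(1)}_p=(p_{i-j}\,x_{i+j})_{i,j\in\mathbb Z/3},\qquad L_p^{(2)}=p_0x_0+p_1x_1+p_2x_2,\qquad(x_0,x_1,x_2)=(1,u,v).
$$
The first is a Moore matrix. For $p_0p_1p_2\neq0$ its determinant in size one is an irreducible cubic, so it is an atom. Two such matrices are equivalent exactly when $3p=3p'$ on $E$ [4, Theorem A]. Thus the equivalence classes in each family form a curve of genus one.

We show in Appendix A that the discriminant of $H_i$ vanishes on $\Gamma_L\times\Gamma_L$ for $L=L_p^{(i)}$. As $p$ varies, these sets sweep out a hypersurface containing the diagonal. By Proposition 3.3(iii) it is a component of $Z$. By Lemma 3.1, the classes of the $L^{(i)}_p$ then form a component of $C$, so the type is elliptic.

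For $H_2$, the determinant of $L^{(2)}_p(X)$ has degree $N$ in $p$, whence $d=3$. The remaining claims follow from Theorem 5.3. ∎

## 7 Discussion and further work

For semisimple operators, the results above answer the questions on ultralocal Hamiltonian structures raised at the end of [5]. Up to equivalence, the conditions $[[[P,P],f],g]=0$ and $[[P,P],f]=0$ define the same class of brackets. This class consists of the Poisson brackets, the quasi-Poisson brackets and exactly one further type. The operator $H_2$ shows that a Hamiltonian structure may lie outside this class, whichever operator represents it. Such structures still obey the trichotomy of Theorem 4.4.

Some parts of the picture were known in special cases. A noncommutative symplectic form has an additive moment map [7], and Naef [18] proved in a formal setting that a Poisson or quasi-Poisson structure is determined by its moment map. For moduli of sheaves on a Poisson surface [3], the role of our spectral curve is played by the anticanonical curve. The equation for $r$ in Section 5.2 is a component of the dynamical Yang–Baxter equation [8], whose connection with quasi-Poisson manifolds is described in [1]. The trichotomy itself parallels that of Belavin and Drinfeld [2] for classical $r$-matrices.

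Three questions remain open.

- We have not treated discriminants with multiple factors, such as the second one in Example 2.5. They should correspond to non-reduced spectral curves.
- The normal form $H_\rho$ is a rational operator, and its denominators may mix left and right multiplications. We do not know whether it can always be chosen to be a double bracket on $\mathbb F$ when $H$ has Laurent polynomial coefficients.
- Local difference operators [5, 10] enter our theorems only through their semisimple periodic reductions. It would be interesting to construct the spectral curve directly on the lattice, including for the nonlocal operators of [5].

## Appendix A. Computations for the elliptic operators

We use homogeneous variables $x_i$ and covectors $\theta_i$, with $i\in\mathbb Z/3$. The two operators are
$$
\delta^{(1)}x_i=x_{i+2}\theta_{i+1}x_{i+2}-x_{i+1}\theta_{i+2}x_{i+1},\qquad
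\delta^{(2)}x_i=x_{i+1}\theta_ix_{i+2}-x_{i+2}\theta_ix_{i+1}.
$$
They are invariant under $x_i\mapsto gx_ig'$. The gradient of an invariant function of $u=x_0^{-1}x_1$ and $v=x_0^{-1}x_2$ satisfies
$$
\Delta:=\sum_i\theta_ix_i=0,\qquad\Delta':=\sum_ix_i\theta_i=0 .
$$
Setting $x_0=1$, $\theta_0=-u\theta_1-v\theta_2$, $\delta u=\delta x_1-\delta x_0\,u$ and $\delta v=\delta x_2-\delta x_0\,v$, we obtain $H_1$ and $H_2$.

**The Jacobi identity.** In the $\theta$ formalism of [5, 20], the $\theta_i$ are odd and the Jacobiator is proportional to $\mathbf{pr}P$, where $\mathbf{pr}$ is the odd derivation $x_i\mapsto\delta x_i$. Here
$$
P_1=\sum_i\operatorname{Tr}(\theta_{i+1}x_i\theta_{i+2}x_i),\qquad P_2=\sum_i\operatorname{Tr}(\theta_ix_{i+1}\theta_ix_{i+2}).
$$
Expanding, with sums over the six permutations $(i,j,k)$ of $(0,1,2)$, we find
$$
\mathbf{pr}P_1=\sum\operatorname{Tr}\big(\Delta\,\theta_ix_j\theta_ix_k-\Delta'x_j\theta_ix_k\theta_i\big),\qquad
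\mathbf{pr}P_2=\sum\operatorname{Tr}\big(\Delta\,\theta_jx_i\theta_kx_i-\Delta'x_i\theta_jx_i\theta_k\big).
$$
Both vanish on invariants.

**The zeros of the discriminant.** At a pair $(X,Y)$, the factors to the left of $\theta$ are evaluated at $X$ and those to the right at $Y$. To prove $D(X,Y)=0$ it suffices to find $\theta\neq0$ such that
$$
\sum X_i\theta_i=0=\sum\theta_iY_i,\qquad\delta x_i=X_i\eta+\eta'Y_i
$$
for some matrices $\eta,\eta'$. Let $L(X)\phi=0$ and $\chi L(Y)=0$. In both cases below, the first two equations follow at once from these.

For $H_1$ take $\theta_k=\sum_{i+j=k}p_{i-j}\phi_j\chi_i$ and
$$
\eta=\frac1{p_2}\sum_j\phi_j\big(p_0^2\chi_{j+1}Y_{2j+1}-p_1^2\chi_jY_{2j}\big),\qquad
\eta'=\frac1{p_1}\sum_j\big(p_0^2X_{2j+1}\phi_{j+1}-p_2^2X_{2j}\phi_j\big)\chi_j .
$$
By cyclic symmetry it is enough to check the equation for $\delta x_0$. Use $L(X)\phi=0$ to eliminate $X_2\phi_2$, $X_1\phi_0$, $X_0\phi_1$, and use $\chi L(Y)=0$ to eliminate $\chi_2Y_2$, $\chi_0Y_1$, $\chi_1Y_0$. Every coefficient of $\delta x_0-X_0\eta-\eta'Y_0$ is then zero or a multiple of $p_0^3+p_1^3+p_2^3$.

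For $H_2$ take $\theta_i=p_i\phi\chi$. The triples $A_i=X_i\phi$ and $B_i=\chi Y_i$ are orthogonal to $p$, and so is $q=(p_0^2,p_1^2,p_2^2)$. Choose $e\perp p$ with $q\times e=p$, and write $A=qA'+eA''$ and $B=qB'+eB''$. Then
$$
\delta x_i=p_i(A\times B)_i=q_i(A'B''-A''B')=X_i(\phi B'')-(A''\chi)Y_i,
$$
as required.
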